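\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Stochastic Stability of Irreducible Cooperative Systems:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the zero-noise limits of cooperative and irreducible systems under non-degenerate white noise. We give a short proof of the theorem of Jiang, Sheng and Wang that each connected component of the support of such a limit lies in an ordered arc of Lyapunov stable equilibria. We show that, next to any recurrent point other than a stable equilibrium, there are orbits which enter one fixed trapping order interval away from that point. A single application of It\^o's formula then removes the point from the support. The proof uses neither the large deviation principle nor the theory of chain-transitive sets, and one of the three original hypotheses is no longer needed.
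\end{abstract}

\section{Introduction}

Monotone dynamical systems combine two kinds of behavior. By a construction of Smale \cite{Smale}, they can carry arbitrarily complicated dynamics on unordered invariant sets. By the work of Hirsch \cite{H85,H88}, a typical bounded orbit of a strongly monotone flow nevertheless approaches the equilibria (see also \cite{Smith}). It is natural to ask which behavior is seen under small noise. One answer is given by the \textit{zero-noise limits}, the weak limits of the stationary measures as the noise intensity tends to zero (see \cite{FW,Young}).

In the present paper, we consider a cooperative and irreducible system
\begin{equation}\label{ode}
\frac{\mathrm dx}{\mathrm dt}=b(x),\qquad x\in\R^r,
\end{equation}
with $b$ of class $C^1$, together with its perturbation
\begin{equation}\label{sde}
\mathrm dX^\eps_t=b(X^\eps_t)\,\mathrm dt+\eps\sigma(X^\eps_t)\,\mathrm dW_t .
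\end{equation}
Here $W$ is a standard Wiener process in $\R^r$, the matrix $\sigma$ is locally Lipschitz, and $a(x)=\sigma(x)\sigma^T(x)$ is positive definite for every $x$.

For general vector fields, zero-noise limits have been studied through the quasipotential by Freidlin and Wentzell \cite{FW} and by Xu, Chen and Jiang \cite{XCJ}, and through the Fokker--Planck equation by Huang, Ji, Liu and Yi \cite{HJLY}. For cooperative and irreducible vector fields, Bena\"im and Hirsch \cite{BH} proved that the limiting measures of stochastic approximation algorithms with constant step size are supported by stable equilibria. Jiang, Sheng and Wang \cite[Theorem 3.1]{JSW} obtained the corresponding theorem for the diffusion \eqref{sde}: each connected component of the support of a zero-noise limit is contained in a possibly degenerate arc of Lyapunov stable equilibria.

The proof in \cite{JSW} treats a whole component at once. It starts from Hirsch's theorem \cite{H99} that a chain-transitive set is either unordered or an ordered arc of equilibria. It then shows that the quasipotential from an unstable component to a suitable attractor vanishes, by means of Conley's attractor-free sets, the limit set dichotomy and the invariant manifolds of Mierczy\'nski \cite{M94}. Finally, it applies the uniform large deviation principle of \cite{JWZZ}, which requires an additional growth hypothesis.

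Our approach is to treat one point at a time, and it uses none of these results. We say that $x$ \textit{escapes upward} if there is a point $p\gg x$ such that the orbit of every $y\gg x$ rises strictly above $p$ at some time. Strong monotonicity shows that a recurrent point escapes, upward or downward, unless it is a stable equilibrium (Propositions \ref{recurrent} and \ref{unstable}). Taking $y=p$ in the definition produces a trapping order interval, so no attractor has to be constructed. To see that an escaping point lies outside the support (Lemma \ref{key}), we only need to know that a diffusion started at distance $\delta$ from an orbit follows it at an exponential cost $O(\delta^2)/\eps^2$, \textit{with a constant independent of the length of the orbit}. This follows directly from It\^o's formula (Lemma \ref{tube}). The order structure of the support comes last, when only stable equilibria remain, and is then a consequence of the Perron--Frobenius theorem.

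Several ingredients are borrowed. Comparing a cheap entrance into a trapping set with an expensive exit from it is an idea of \cite{FW}, which also underlies \cite{BH,XCJ,JSW}; the stationarity identity in \eqref{flux} is the one used in \cite[Section 5]{JSW}. The time-shift argument in Proposition \ref{recurrent} is adapted from Hirsch's proof of the limit set dichotomy (see \cite{H88} and \cite[Chapter 1]{Smith}). The test functions in Lemma \ref{tube} are the classical exponential supermartingale and the Gaussian barrier familiar from parabolic maximum principles. Lemma \ref{invariance} is well known (see \cite{CDJZ,HJLY}), and Proposition \ref{arc} is an easy case of the structure theory in \cite{H99,M94}. We prove all of these statements in full.

The paper is organized as follows. Section \ref{prelim} contains the notation and two estimates for \eqref{sde}. The main theorem is stated in Section \ref{main}. Section \ref{escape} deals with escaping points and stable equilibria of the deterministic flow. The proof of the theorem is completed in Section \ref{proof}.

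\section{Notations and Preliminaries}\label{prelim}

For $x,y\in\R^r$, we write $x\le y$ if $x_i\le y_i$ for all $i$, $x<y$ if $x\le y$ and $x\ne y$, and $x\ll y$ if $x_i<y_i$ for all $i$. A relation involving a set is required to hold for all of its points. We put $[x,y]=\{z:x\le z\le y\}$ and $[[x,y]]=\{z:x\ll z\ll y\}$. Suprema are taken coordinatewise, and $B_\delta(x)$ is the open Euclidean ball of radius $\delta$ about $x$.

Let $\Phi_t$, $t\ge0$, be the solution flow of \eqref{ode}. The word \textit{orbit} always means forward orbit, and $\omega(x)$ is the $\omega$-limit set of $x$. A point $x$ is \textit{recurrent} if $x\in\omega(x)$. An equilibrium $e$ is \textit{Lyapunov stable} if, for each neighborhood $V$ of $e$, all orbits starting close enough to $e$ stay in $V$. A \textit{stationary $p$-arc} is a set of equilibria of the form $h([0,1])$, where $h$ is $C^1$ and $h(s)\ll h(s')$ for $s<s'$.

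System \eqref{ode} is \textit{cooperative} if $\partial b_i/\partial x_j\ge0$ for $i\ne j$, and \textit{irreducible} if the matrix $Db(x)$ is irreducible for every $x$. It is \textit{dissipative} if it is forward complete and has a compact attractor $\Lambda$ with $\operatorname{dist}(\Phi_t(x),\Lambda)\to0$ as $t\to\infty$ for every $x$. We assume these three properties throughout. The first two imply that the flow is \textit{strongly monotone} \cite[Section 4.1]{Smith}:
\[
x<y\quad\Longrightarrow\quad\Phi_t(x)\ll\Phi_t(y)\quad\text{for all }t>0.
\]
This is the only result on monotone systems that we quote. Note that $\Lambda$ contains all equilibria. Also, the orbits starting in a bounded set remain in a bounded set, because they lie between two bounded orbits.

We write $X_t$ for $X_t^\eps$, and $\PP_z$, $\EE_z$ for probability and expectation when $X_0=z$. Solutions of \eqref{sde} are taken to exist for all $t\ge0$ (see Remark \ref{hyp}). A \textit{zero-noise limit} is a probability measure $\mu$ which is the weak limit of stationary probability measures $\mu^\eps$ of \eqref{sde} along some sequence $\eps\to0$. Limits in $\eps$ are understood along this sequence.

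The following lemma contains all the stochastic calculus that we need.

\begin{lem}\label{tube}
For each bounded set $K\subset\R^r$ there is $L\ge1$ such that, for all $y\in K$, $z\in\R^r$, $\rho\in(0,1]$ and $\tau,\eps>0$,
\begin{align}
\PP_y\{|X_\tau-\Phi_\tau(y)|\ge\rho\}&\le\exp\Big\{L\tau-\frac{e^{-4L\tau}\rho^2}{\eps^2}\Big\},\label{upper}\\
\PP_z\{|X_\tau-\Phi_\tau(y)|<\rho\}&\ge\exp\Big\{-L^3\tau-\frac{L^2|z-y|^2}{\eps^2}\Big\}-\exp\Big\{-\frac{L^2\rho^2}{\eps^2}\Big\}.\label{lower}
\end{align}
\end{lem}

\begin{proof}
Take a closed ball containing the $1$-neighborhood of all orbits starting in $K$. Choose $L\ge1$ such that, on this ball, $b$ is $L$-Lipschitz, $\Tr a\le L$ and $a\ge L^{-1}I$. We may assume $|z-y|<\rho$, since otherwise \eqref{lower} is trivial. Let
\[
w_t=X_t-\Phi_t(y),\qquad\theta=\inf\{t\ge0:|w_t|\ge\rho\},\qquad Z_t=\exp\{k(t)|w_t|^2/\eps^2\},
\]
where $k$ is a $C^1$ function. By It\^o's formula, $\mathrm dZ_t=A_tZ_t\,\mathrm dt+\mathrm dM_t$, where
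\[
A_t=\frac{k'|w_t|^2+2k\big\langle w_t,b(X_t)-b(\Phi_t(y))\big\rangle+2k^2\big\langle w_t,a(X_t)w_t\big\rangle}{\eps^2}+k\Tr a(X_t)
\]
and $M$ is a stochastic integral whose integrand is bounded up to time $\theta\wedge\tau$.

First take $k(t)=e^{-4Lt}$. For $t\le\theta$, the numerator is at most $k(-4L+2L+2kL)|w_t|^2\le0$, so $A_t\le L$. Hence $e^{-Lt}Z_t$, stopped at $\theta\wedge\tau$, is a supermartingale. Starting from $y$, we get
\[
1\ge e^{-L\tau}\,\EE_yZ_{\theta\wedge\tau}\ge e^{-L\tau}\exp\{e^{-4L\tau}\rho^2/\eps^2\}\,\PP_y\{\theta\le\tau\},
\]
which gives \eqref{upper}.

Next take $k\equiv-L^2$. For $t\le\theta$, the numerator is at least $(-2L^3+2L^3)|w_t|^2=0$, so $A_t\ge-L^3$. Hence $e^{L^3t}Z_t$, stopped at $\theta\wedge\tau$, is a submartingale. Since now $Z\le1$, we get
\[
e^{-L^2|z-y|^2/\eps^2}\le e^{L^3\tau}\,\EE_zZ_{\theta\wedge\tau}\le e^{L^3\tau}\big(\PP_z\{\theta>\tau\}+e^{-L^2\rho^2/\eps^2}\big),
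\]
which gives \eqref{lower}.
\end{proof}

\begin{lem}\label{invariance}
If $\mu$ is a zero-noise limit, then the recurrent points of $\supp(\mu)$ are dense in $\supp(\mu)$.
\end{lem}

\begin{proof}
Let $f$ be bounded and Lipschitz. By \eqref{upper}, $\EE_zf(X_1)\to f(\Phi_1(z))$ as $\eps\to0$, uniformly on compact sets. The convergent sequence $(\mu^\eps)$ is tight, so we may pass to the limit in $\int f\,\mathrm d\mu^\eps=\int\EE_zf(X_1)\,\mu^\eps(\mathrm dz)$. This gives $\int f\,\mathrm d\mu=\int f\circ\Phi_1\,\mathrm d\mu$. Thus $\Phi_1$ preserves $\mu$, and $\mu$-almost every point is recurrent by the Poincar\'e recurrence theorem.
\end{proof}

\section{Main Results}\label{main}

We work under the first two hypotheses of \cite{JSW}.

\medskip
\noindent\textbf{(H1)} System \eqref{ode} is cooperative, irreducible and dissipative.

\medskip
\noindent\textbf{(H2)} There are constants $\gamma,\eps_0,R>0$ and a smooth function $V\ge0$, with $V(x)\to\infty$ as $|x|\to\infty$, such that
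\[
\langle b(x),\nabla V(x)\rangle+\frac{\eps^2}{2}\Tr\big(\sigma^T(x)D^2V(x)\sigma(x)\big)\le-\gamma\qquad\text{for }|x|\ge R,\ \ 0\le\eps\le\eps_0.
\]

\begin{rmk}\label{hyp}
Hypothesis (H2) serves only to supply the objects under study. For small $\eps>0$, it implies that solutions of \eqref{sde} do not explode and that there is a unique stationary measure $\mu^\eps$ \cite[Chapters 3 and 4]{Kh}. It also makes these measures tight \cite{HJLY}, so that zero-noise limits exist.
\end{rmk}

Our main theorem is as follows.

\begin{thm}\label{Mthm}
Assume {\rm(H1)} and {\rm(H2)}, and let $\mu$ be a zero-noise limit of \eqref{sde}. Then every point of $\supp(\mu)$ is a Lyapunov stable equilibrium of \eqref{ode}, and every connected component of $\supp(\mu)$ is a single point or a stationary $p$-arc.
\end{thm}

\begin{rmk}
Theorem \ref{Mthm} contains \cite[Theorem 3.1]{JSW}. The hypothesis (H3) of that paper, a further Lyapunov-type condition which ensures the uniform large deviation principle, is not required.
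\end{rmk}

\section{Escaping Points for Monotone Flows}\label{escape}

This section concerns only the deterministic system \eqref{ode}, under (H1).

\begin{defn}
A point $x$ \textit{escapes upward} if there is $p\gg x$ with the following property: for every $y\gg x$, one has $\Phi_t(y)\gg p$ for some $t\ge0$. \textit{Escaping downward} is defined by reversing the order relations.
\end{defn}

\begin{prop}[Recurrent points]\label{recurrent}
A recurrent point $x$ which is not an equilibrium escapes upward.
\end{prop}

\begin{proof}
Let $q=\sup\omega(x)$. Since $x$ is not an equilibrium, $\Phi_\tau(q)\ne x$ for some $\tau>0$. The set $\omega(x)$ is invariant and contains $x$, so $x=\Phi_\tau(x')$ for some $x'\in\omega(x)$. Then $x'<q$, and hence $x\ll\Phi_\tau(q)$. Fix $p$ with $x\ll p\ll\Phi_\tau(q)$.

Given $y\gg x$, choose $t_n\to\infty$ such that $\Phi_{t_n}(x)\to x$ and $\Phi_{t_n}(y)$ converges to some point $z$. Consider
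\[
I=\{s\ge0:\ \Phi_{t+s}(x)\ll\Phi_t(y)\text{ for some }t\ge0\}.
\]
This set is open in $[0,\infty)$ and contains $0$. The inequality defining $I$ persists as $t$ increases. Letting $t=t_n\to\infty$, we obtain
\begin{equation}\label{slide}
\Phi_s(x)\le z\qquad\text{for all }s\in\overline I.
\end{equation}

We \textit{claim that} $I=[0,\infty)$. Otherwise, let $s$ be the least positive number outside $I$, so that $[0,s]\subset\overline I$. If $\Phi_s(x)<z$, then $\Phi_{1+s}(x)\ll\Phi_1(z)$. Hence $\Phi_{t_n+1+s}(x)\ll\Phi_{t_n+1}(y)$ for large $n$, contrary to $s\notin I$. Therefore $z=\Phi_s(x)$. Applying $\Phi_t$ to \eqref{slide} now gives
\[
\Phi_{t+u}(x)\le\Phi_{t+s}(x)\qquad\text{for all }t\ge0,\ u\in[0,s].
\]
So the bounded orbit of $x$ is nondecreasing after time $s$, and it converges to an equilibrium. By recurrence this equilibrium is $x$, a contradiction. The claim is proved.

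By the claim and \eqref{slide}, $z\ge\omega(x)$, that is, $z\ge q$. Thus $\Phi_{t_n+\tau}(y)\to\Phi_\tau(z)\ge\Phi_\tau(q)\gg p$, and so $\Phi_{t_n+\tau}(y)\gg p$ for large $n$.
\end{proof}

\begin{prop}[Unstable equilibria]\label{unstable}
An equilibrium $e$ which is not Lyapunov stable escapes upward or downward.
\end{prop}

\begin{proof}
Suppose that for every $\eta>0$ there were points $y^-\ll e\ll y^+$ whose orbits stay in $B_\eta(e)$. All orbits starting in the neighborhood $[[y^-,y^+]]$ of $e$ lie between these two, so $e$ would be stable. Hence, after reversing the order if necessary, there is $\eta>0$ such that the orbit of no $y\gg e$ stays in $B_\eta(e)$.

The set $\Sigma=\{z\ge e:|z-e|=\eta\}$ is compact and $\Phi_1(\Sigma)\gg e$. So there is $p$ with $e\ll p\ll\Phi_1(\Sigma)$. Given $y\gg e$, choose $y'\in B_\eta(e)$ with $e\ll y'\le y$. The orbit of $y'$ stays above $e$ and leaves $B_\eta(e)$, so $\Phi_t(y')\in\Sigma$ for some $t$. Then $\Phi_{t+1}(y)\ge\Phi_{t+1}(y')\gg p$.
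\end{proof}

\begin{prop}[Stable equilibria]\label{arc}
A compact connected set $H$ of Lyapunov stable equilibria with more than one point is a stationary $p$-arc.
\end{prop}

\begin{proof}
Let $e\in H$. Since $e$ is not an isolated zero of $b$, the matrix $Db(e)$ is singular. Since $e$ is stable, $Db(e)$ has no eigenvalue with positive real part. By the Perron--Frobenius theorem, an irreducible matrix with nonnegative off-diagonal entries has a unique eigenvalue of largest real part, which is simple and has an eigenvector $v\gg0$ \cite[Section 4.3]{Smith}. Thus $\ker Db(e)=\R v$ with $v\gg0$. Apply the implicit function theorem to $r-1$ components of $b$ whose gradients at $e$ are independent. It shows that all equilibria near $e$ lie on a $C^1$ curve $h_e$, parametrized by the first coordinate and tangent to $v$ at $e$. After shortening the curve, we have $h_e'\gg0$.

The set $\{x\in H:x\le e\text{ or }x\ge e\}$ is closed. It is also open in $H$: at $e$ because of the curve $h_e$, and at its other points because distinct ordered equilibria are related by $\ll$. So it equals $H$. As $e$ was arbitrary, any two distinct points of $H$ are related by $\ll$. Therefore $x\mapsto x_1$ is a homeomorphism of $H$ onto a compact interval, with increasing inverse. This inverse agrees locally with the curves $h_e$, and hence is $C^1$.
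\end{proof}

\section{The Proof of Main Results}\label{proof}

It remains to connect escaping points with the stationary measures.

\begin{lem}\label{key}
Let $\mu$ be a zero-noise limit. If $x$ escapes upward or downward, then $x\notin\supp(\mu)$.
\end{lem}

\begin{proof}
By symmetry, assume that $x$ escapes upward, and let $p\gg x$ be as in the definition. Choose $q\gg p$ with $q\gg\Lambda$, and put $U=[[p,q]]$. We first show that
\begin{equation}\label{absorb}
\text{for every }y\gg x,\qquad\Phi_t(y)\in U\ \text{ for all large }t.
\end{equation}
The set $\{t>0:\Phi_t(p)\gg p\}$ is nonempty (take $y=p$ in the definition), open, and closed under addition. So it contains all large $t$. Given $y\gg x$, pick $s$ with $\Phi_s(y)\gg p$. Then $\Phi_{s+t}(y)\gg\Phi_t(p)\gg p$ for all large $t$. Moreover, $\Phi_t(y)\ll q$ for all large $t$, because $\Phi_t(y)$ approaches $\Lambda$. This proves \eqref{absorb}.

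By \eqref{absorb}, there is $T>0$ such that $\Phi_T(p),\Phi_T(q)\in U$. Then $\Phi_T(U)$ lies in the compact subset $[\Phi_T(p),\Phi_T(q)]$ of $U$. So there is $\rho\in(0,1]$ with
\begin{equation}\label{trap}
B_\rho(\Phi_T(u))\subset U\qquad\text{for all }u\in U.
\end{equation}
Let $L$ be given by Lemma \ref{tube} for $K=U\cup B_1(x)$, and let $c=e^{-4LT}\rho^2$. Since $x\ll p$, we can fix $\delta\in(0,1)$ so small that $B=B_\delta(x)$ is disjoint from $U$ and $4L^2\delta^2<c$. Finally, pick $y\in B$ with $y\gg x$. By \eqref{absorb} and \eqref{trap}, there is an integer $n\ge1$ with $B_\rho(\Phi_{nT}(y))\subset U$. None of these choices depends on $\eps$.

Now start the diffusion from $\mu^\eps$. The events $\{X_0\in U\}$ and $\{X_{nT}\in U\}$ have the same probability, so
\begin{equation}\label{flux}
\begin{split}
\PP\{X_0\notin U,\ X_{nT}\in U\}&=\PP\{X_0\in U,\ X_{nT}\notin U\}\\
&\le\sum_{j=0}^{n-1}\PP\{X_{jT}\in U,\ X_{(j+1)T}\notin U\}\le n\,e^{LT-c/\eps^2},
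\end{split}
\end{equation}
where the last step uses the Markov property, \eqref{trap} and \eqref{upper}. On the other hand, $|z-y|<2\delta$ for all $z\in B$, and $L^2\rho^2\ge c$. So \eqref{lower} yields
\[
\PP\{X_0\notin U,\ X_{nT}\in U\}\ge\int_B\PP_z\{X_{nT}\in U\}\,\mu^\eps(\mathrm dz)\ge\mu^\eps(B)\,e^{-L^3nT-4L^2\delta^2/\eps^2}-e^{-c/\eps^2}.
\]
Comparing this with \eqref{flux}, we obtain
\[
\mu^\eps(B)\le\big(1+ne^{LT}\big)\,e^{L^3nT}\exp\Big\{-\frac{c-4L^2\delta^2}{\eps^2}\Big\}\longrightarrow0\qquad\text{as }\eps\to0.
\]
Since $B$ is open, $\mu(B)\le\liminf_{\eps\to0}\mu^\eps(B)=0$. Hence $x\notin\supp(\mu)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Mthm}]
By Lemma \ref{key}, no point of $\supp(\mu)$ escapes. So every recurrent point of $\supp(\mu)$ is an equilibrium, by Proposition \ref{recurrent}. Such points are dense in $\supp(\mu)$ by Lemma \ref{invariance}, and the set of equilibria is closed. Hence $\supp(\mu)$ consists of equilibria, and Proposition \ref{unstable} shows that all of them are Lyapunov stable. In particular, $\supp(\mu)\subset\Lambda$, so its connected components are compact. By Proposition \ref{arc}, each component is a single point or a stationary $p$-arc.
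\end{proof}

\end{document}
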